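# Division by n in one pass, with the optimal number of revisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doyle and Qiu give choice-free algorithms that turn an injection $A\times n\to B\times n$ into an injection $A\to B$. They ask whether a bijection can be divided in time less than $\omega\cdot2$, even for $n=2$. We show that for every $n$, both injections and bijections can be divided in time $\omega$, and that no element need be matched more than $n$ times during the whole computation. The bound $n$ is exactly optimal. We also give one-pass algorithms for Tarski's Euclidean division theorem, and for a version of division in which $n$ varies without bound.

## 1. Introduction

We work in ZF and write $n=\{0,\dots,n-1\}$. The sets $A$ and $B$ are disjoint.

### Previous results

Let $n\ge1$. An injection $A\times n\to B\times n$ yields an injection $A\to B$, and likewise for bijections. This was announced by Lindenbaum and Tarski [LT], and the first published proof is Tarski's [Ta]. Later proofs are due to Doyle and Conway [DC] and to Doyle and Qiu [DQ]; see also [Sc].

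The strongest effective forms I know are those of [DQ, §7]. There each element has a processor with finitely many flags and finitely many registers holding names of elements. The processors run synchronously, and designated registers are read at limit times. Doyle and Qiu obtain the following.

* Long Division divides an injection in time $\omega\cdot O(\log n)$.
* Short Division does so in time $\omega\cdot2$. They state that this can be reduced to $\omega$, but omit the details (§7.5).
* Granting that reduction, a bijection can be divided in time $\omega\cdot2$. They ask whether this can be improved, adding that "the case to look at first is $n=2$" (§7.3).

They give no bound, for general $n$, on how often a provisional answer has to be revised. Some revision is necessary. Swan [Sw] showed that a bijection cannot be divided by two both continuously and equivariantly, and Ara and Exel [AE] showed that cancellation laws fail very generally for continuous equidecompositions.

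### Definitions

Regard an injection $f:A\times n\to B\times n$ as a bipartite multigraph with numbered *ports*. If $f(a,i)=(b,j)$, an edge joins port $i$ of $a$ to port $j$ of $b$.

A *matching* between two sets is a partial injection from one to the other. Matched elements need not be adjacent. Consider a sequence of matchings $M_0=\emptyset,M_1,M_2,\dots$. A *marriage* is a pair together with a maximal interval of times at which that pair is matched. An element *settles* if it has a marriage that never ends. If every element of $A$ settles, the limit is an injection $A\to B$. If every element of $B$ also settles, the limit is a bijection.

A rule $f\mapsto(M_t)$ is *local* if for each $t$ there is a radius $r(t)$ with the following property. The ported ball of radius $r(t)$ about $a$ determines, invariantly under isomorphism, whether $a$ is matched in $M_t$ and to whom, and the partner lies in that ball. A *one-pass algorithm* is a local rule that runs on the processors described above, so that its result is read at time $\omega$.

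### New results

**Theorem 1.** For each $n\ge1$ there are one-pass algorithms with the following properties.

**(a)** Given an injection $A\times n\to B\times n$, every element of $A$ settles.

**(b)** Given a bijection $A\times n\to B\times n$, every element of $A\cup B$ settles.

In both cases, no element of $A\cup B$ has more than $n$ marriages.

This strengthens Theorems 1 and 2 of [DQ], and part (b) answers their question. The bound cannot be lowered on either side, in either part.

**Theorem 2.** Suppose a local rule makes every element of $A$ settle whenever the input is a bijection $A\times n\to B\times n$. Then on some such input an element of $A$ has at least $n$ marriages, and on some such input an element of $B$ has at least $n$ marriages.

The Euclidean division theorem ([Ta]; [DQ, Theorems 3 and 4]) is proved in [DQ] by a succession of divisions. It too needs only one pass.

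**Theorem 3.** Let $m,n\ge1$, $L=\operatorname{lcm}(m,n)$, $p=L/m$ and $q=L/n$. Given a bijection $A\times m\to B\times n$, a one-pass algorithm builds a set $R$, matches $A$ with $R\times p$, and matches $B$ with $R\times q$. Elements added to $R$ are never removed. Every element of the four matched sets settles and has at most $2L+1$ marriages.

Finally, the divisor need not be constant or bounded.

**Theorem 4.** Let $d:A\cup B\to\{1,2,\dots\}$, and let
$$f:\{(a,i):a\in A,\ i<d(a)\}\to\{(b,j):b\in B,\ j<d(b)\}$$
be an injection such that $f(a,i)=(b,j)$ implies $d(b)\le d(a)$. Then there is a canonical injection $A\to B$, computed in one pass.

The cards used below come from [DQ]. Bidding for the cheapest item is the idea of Bertsekas's auction algorithm [Be]. The splicing in Sections 4 and 5 is a form of the subtraction of bijections used in [FP]. The lower bound uses round elimination, a technique from distributed computing [Br]. The proofs are self-contained.

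## 2. The auction

A *lot* $r$ of size $d$ has *cards* $(r,0),\dots,(r,d-1)$. The second coordinate is the card's *suit*. Some of the cards of a lot form its *pile*, which is initially empty. A card outside the pile is *loose*.

A *player* holds a fixed finite number of cards in numbered slots. Each nonempty pile is held entirely by one player, and each player holds at most one pile. A player holding no pile is a *bidder*.

If a lot has size $d$ and its pile has $k$ cards, the *price* of each of its cards is $(-d,k)$. Prices are ordered lexicographically. When all lots have the same size, we simply call the price $k$.

In one *round*, each participating bidder bids its cheapest card, breaking ties by slot order. For each lot that receives bids, the bid of least suit wins. The winner *buys* the pile, as follows.

* If the pile has $k>0$ cards, its holder is the *seller*. The winner exchanges its first $k$ cards other than the bid card for the cards of the pile, pairing slots in increasing order.
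* The winner then adds the bid card to the pile.

All purchases are simultaneous. They do not conflict, because at the start of the round each buyer holds no pile and each seller holds exactly one. In each application we check that the buyer has enough cards to pay.

Prices never decrease. We use two consequences.

**(A)** *A bidder that bids in every round eventually buys.* Its hand does not change while it waits. Each lost bid enlarges the pile of one of the finitely many lots represented in that hand.

**(B)** *A player's successive purchase prices are nondecreasing.* When it buys at price $\pi$, all its other cards cost at least $\pi$. This includes the cards with which it pays. If its pile is later sold, the sale is at a price greater than $\pi$, so the cards it receives cost more than $\pi$.

**Proof of Theorem 4.** Make each $b\in B$ a lot of size $d(b)$. Make each $a\in A$ a player, with card $f(a,i)$ in slot $i$. All bidders participate in every round.

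Every card held by $a$ belongs to a lot of size at most $d(a)$. This holds initially. When $a$ buys the pile of $b$, that lot has the largest size represented in its hand. So the cards paid belong to lots of size at most $d(b)\le d(\text{seller})$, and the property is preserved. Payment is possible, since the bid card is loose and hence $k\le d(b)-1\le d(a)-1$.

Thus $a$ encounters only finitely many prices. After its first purchase at price $\pi$, the proof of (B) shows that its number of loose cards of price exactly $\pi$ never increases. Each further purchase at $\pi$ decreases that number. Hence $a$ makes finitely many purchases.

By (A), $a$ therefore ends up holding one pile forever. Send $a$ to the lot of that pile. This map is injective. ∎

For constant $d$, this is already a complete one-pass proof of [DQ, Theorem 1]. However, a player may buy several times at the same price. To obtain the optimal bound, we separate buying from marrying.

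## 3. The market

Fix $N\ge1$ and two disjoint sets of *persons*, called *sides*. A *couple* is a married pair from opposite sides, and an unmarried person is *single*. Every marriage will receive a *grade* in $\{0,\dots,N\}$.

All lots now have size $N$. The players are called *agents* and hold $N$ cards each, so payment is always possible. An agent *represents* either one single person or one couple, and nobody has two agents.

The *level* $\ell(x)$ of an agent $x$ is $0$ before its first purchase. Afterwards it is one more than the price of its latest purchase. Levels are at most $N$, and by (B) they never decrease. The level of an agent holding a pile equals the size of that pile.

The market contains *runs*. Each run has a *bidder* and a *client*, both of which are agents.

### External events

Between rounds, any number of the following events may occur.

* **(L)** Two never-married persons from opposite sides, both without agents, marry with grade $0$. A new lot is created and associated with this couple.
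* **(E)** A single person without an agent, who has had no marriage of positive grade, *enters*. It brings a list of $N$ distinct cards of existing lots, and no card is ever brought twice. A new agent holds these cards and represents the person. A new run begins, with that agent as both bidder and client.
* **(R)** A run is marked as *recalled*.
* **(F)** Two single persons from opposite sides, both without agents, marry with grade $N$.

### Rounds

Suppose a client $c$ represents the single person $u$. We say that $c$ *takes over* a couple when the following happens. The couple is dissolved, and $u$ marries its member from the opposite side. The new marriage has grade $\ell(c)$ and is represented by $c$. The other member of the old couple, who is on the same side as $u$, is *displaced*.

A bidder is *ready* if it has level $0$ or represents a couple. In each round, the bidders that are ready at its start proceed simultaneously as follows.

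1. A ready bidder of positive level whose run is recalled *quits*. The client takes over the bidder's couple, and the bidder and its cards are discarded. The run ends and *releases* the displaced person, who has no agent.

2. All other ready bidders participate in one auction round. Suppose $x$, of level $\ell$, buys at price $k$. Its level becomes $k+1\ge\ell$. Then perform these two steps in order.

   **(i)** If $0<\ell<k+1$, the client takes over the couple of $x$. Now $x$ represents the displaced person and becomes the client of the run.

   **(ii)** If $k>0$, the seller becomes the bidder of the run. If $k=0$, the client takes over the couple associated with the purchased lot, and the run ends and releases the displaced person.

### Invariants

**(I1)** The agents without piles are exactly the bidders of runs. The agents representing single persons are exactly the clients. Distinct runs have distinct bidders and distinct clients.

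**(I2)** In a run with bidder $x$ and client $c$, either $x=c$ and $\ell(x)=0$, or $0<\ell(x)<\ell(c)$.

**(I3)** A couple represented by $x$ has grade $\ell(x)$.

To verify (I1), note that a seller was not previously a bidder. The new client in (i) represented a couple, so it was not previously a client. An agent that quits holds no pile and is not a client.

For (I2), a client of positive level is not ready, so its level does not change. After step (i), whether or not that step applies, the client has level at least $k+1$. The seller has level $k$.

For (I3), an agent representing a couple gives it up in (i) as soon as its level rises.

Simultaneous takeovers do not conflict. A represented couple is taken over only when its own agent acts. The couple associated with a lot has no agent, and it remains intact until the unique purchase of that lot at price $0$.

**Lemma 5.** Whatever external events occur, the following hold.

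**(a)** The grades of each person's successive marriages strictly increase.

**(b)** Every single person with an agent eventually marries.

**(c)** Every recalled run ends.

**(d)** A released person is on the same side as the person who began the run. If the run was not recalled, the released person's only marriage had grade $0$.

**Proof.** (a) Only clients of positive level take over couples. By (I2) and (I3), the couple taken over has grade smaller than the client's level. So the member who remarries gains in grade.

The client's own person also gains in grade. If that person is an entrant, this follows from the condition in (E). If it was displaced in (i), it follows from $\ell<k+1$.

Event (L) concerns first marriages. A person in (F) either has never married or was released. In the latter case its last marriage had grade below some client's level, hence below $N$.

(b) We prove the following by induction on $j\ge1$: *if a run has a bidder $x$ of level $j$, then $x$ eventually quits or buys, and the present client eventually takes over a couple.*

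Suppose $x$ is not ready. By (I1) and (I2), it is the client of a run whose bidder has level in $\{1,\dots,j-1\}$. By induction, $x$ eventually represents a couple and becomes ready. It stays ready until it quits or buys, and by (A) it eventually does one of these.

If $x$ quits, or step (i) applies, or the purchase price is $0$, the client takes over a couple. Otherwise $x$ buys at price $j-1\ge1$. The client is then unchanged and the new bidder has level $j-1$, so the induction hypothesis applies.

Finally, a bidder of level $0$ eventually buys, by (A). It is its own client. It then either takes over a couple at once or is the client of a run whose bidder has positive level. This proves (b).

(c) We have just shown that every bidder eventually acts. In a recalled run, a bidder of positive level quits. A bidder of level $0$ buys, after which the run has either ended or acquired a bidder of positive level.

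(d) A displaced person is always on the side of the client's person. A run that is not recalled can end only by taking over the couple associated with a lot. ∎

**Proof of Theorem 1(a).** Take $N=n$. For each $b\in B$, add a dummy person $b^*$ to the side of $A$, and marry $b^*$ to $b$ by (L). Identify the cards of this lot with $\{b\}\times n$. Let every $a\in A$ enter with the cards $f(a,0),\dots,f(a,n-1)$. Then run the market with no further external events. Let $M_t$ consist of the couples without dummies after round $t$.

Marriages without dummies have grades in $\{1,\dots,n\}$. By Lemma 5(a), nobody has more than $n$ of them. By Lemma 5(d), only dummies are released. Hence an element of $A$ has an agent whenever it is single, and by Lemma 5(b) it marries again. Therefore it settles. ∎

## 4. Dividing a bijection

A *supply process of size $N$* on two sides is a process in stages with the following properties.

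* Persons from opposite sides *meet* in pairs. Each person meets at most once.
* Each meeting issues $N$ numbered *beads*.
* A person who has not yet met may *collect* beads that have been issued, at most one per stage. No bead is collected twice.
* Every person who never meets collects infinitely many beads.

**Lemma 6.** Alongside a supply process of size $N\ge1$, one can run the market so that every person settles and has at most $N+1$ marriages.

**Proof.** Each person $v$ has a *deposit* and a *purse*. These are initially empty lists, each with room for $N$ cards. It also has a *proxy*, initially $v$ itself.

Every bead will carry a card from the moment it is issued. When $v$ collects a bead, the card goes into the deposit if there is room, and otherwise into the purse if there is room. If both are full, the card is discarded.

At each stage, apply the following rules and then run one round of the market.

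1. Suppose $v$ has not met, has a proxy, and has a full purse. The proxy enters by (E) with those cards, emptying the purse. While the resulting run lasts, it *belongs to* $v$, and $v$ has no proxy. The person it releases becomes the new proxy of $v$.

2. Suppose $v$ and $w$ meet and neither deposit is full. Neither has used rule 1, so both are still their own proxies and have never married. They marry by (L) and cease to have proxies. The $N$ cards of the new lot are placed, in order, on the beads of the meeting.

3. Suppose $v$ and $w$ meet and some deposit is full. Move its $N$ cards, in order, onto the beads of the meeting. If both deposits are full, use the one from the first side. Recall any runs belonging to $v$ or $w$. As soon as both have proxies, those proxies marry by (F) and cease to be proxies.

At all times, the proxies are exactly the single persons without agents. Each is the proxy of exactly one person, who is on the same side. A run belonging to a person who has not met is not recalled, so Lemma 5(d) shows that the entries in rule 1 are permitted. Cards are moved or discarded but never copied, so no card is brought to the market twice.

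By Lemma 5(a), everyone has at most $N+1$ marriages. It remains to show that nobody stays single forever. Lemma 5(b) covers persons with agents, so consider the proxy of some $v$.

If $v$ never meets, its purse eventually fills. The proxy then enters and later marries. If $v$ does meet, the proxy either enters beforehand or marries under rule 2 or rule 3. The wait in rule 3 is finite by Lemma 5(c). ∎

**Proof of Theorem 1(b).** The case $n=1$ is trivial. For $n\ge2$, Lemma 6 reduces the problem to constructing a supply process of size $n-1$.

Let $A'$ and $B'$ be the current sets of persons who have not met, and let $W$ be the current set of uncollected beads. We maintain a bijection
$$F:(A'\times n)\sqcup W\longrightarrow(B'\times n)\sqcup W .$$
Initially $W=\emptyset$ and $F=f$. An *$A$-stage* has two steps.

*Meeting.* Consider each $b\in B'$ for which $F(a,0)=(b,j)$ for some $a\in A'$ and some $j$. Take the least such $j$, and let the corresponding $a$ meet $b$. These pairs are disjoint.

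For each pair, delete $(a,0)$ from the domain and $(b,j)$ from the codomain, and issue beads $w_1,\dots,w_{n-1}$. In the domain, rename the remaining $n-1$ ports of $a$, in order, as $w_1,\dots,w_{n-1}$. In the codomain, rename the remaining ports of $b$ in the same way. The result is again a bijection of the required form.

*Collecting.* For each $a$ still in $A'$, the value $F(a,0)$ is now a bead. Indeed, it either was a bead already or was an undeleted port of a person who has just met.

Let $a$ collect $w=F(a,0)$. Redefine $F(a,0)$ to be $F(w)$, and delete $w$ from both domain and codomain. The collected beads are distinct. Each of them has a port as its preimage, so $F(w)$ is never one of them. Hence all these changes can be made simultaneously, and $F$ remains a bijection.

A *$B$-stage* is the same with the sides exchanged and $F^{-1}$ in place of $F$. Alternate the two kinds of stage. A person who never meets collects a bead at every second stage, as required. ∎

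## 5. Euclidean division

Call the ported graph of a bijection $X\times m\to Y\times n$ a *system*.

A *word* is a finite sequence of pairs (departure port, arrival port). Following a word defines a partial injection on the vertices of any ported graph. The *view* of a vertex consists of its side and the set of words that can be followed from it. Its *$\rho$-view* retains only the words of length at most $\rho$.

Passing to the universal cover preserves views. So the views in systems are exactly the views of roots of ported trees with degrees $m$ and $n$. They form a closed subset of a Cantor space, and are therefore a compact set, provably in ZF.

A *pattern* consists of an integer $\rho$, words $u_1,\dots,u_{p+q}$, and pairwise distinct $\rho$-views $\tau_1,\dots,\tau_{p+q}$. The first $p$ views are on the first side and the other $q$ are on the second. The pattern *occurs* at $v$ if each $u_i(v)$ is defined and has $\rho$-view $\tau_i$. The tuple $(u_i(v))_i$ is the *group* of that occurrence.

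Distinct occurrences of one pattern have disjoint groups, because $u_i(v)=u_j(v')$ forces $i=j$ and then $v=v'$.

**Lemma 7.** There is a finite list of patterns such that, at every vertex of every system, one of them occurs.

**Proof.** The view of a vertex determines, for each port, the arrival port and the view of the neighbour. Therefore the views in the component of a vertex $v$ themselves form a system.

Suppose that system has $\alpha$ vertices on the first side and $\beta$ on the second. Either both numbers are infinite, or both are positive integers and $m\alpha=n\beta$. In either case $\alpha\ge p$ and $\beta\ge q$.

Choose $p$ and $q$ vertices from the respective sides of the component, with pairwise distinct views. Some finite $\rho$ distinguishes these views, which gives a pattern occurring at $v$. Occurrence depends on a finite part of the view of $v$, so compactness gives a finite list. ∎

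**Proof of Theorem 3.** Let $A'$ and $B'$ be the persons not yet grouped. Starting from $f$, maintain a bijection
$$F:(A'\times m)\sqcup W\longrightarrow(B'\times n)\sqcup W,$$
where the elements of $W$ are now called *links*. The *current graph* has an edge wherever $F$ sends a port directly to a port. Cycle through the patterns of Lemma 7, using one per stage, and perform these steps.

1. Add to $R$ all groups of the present pattern in the current graph, and remove their members from $A'\cup B'$. Each group has $mp=nq=L$ ports on each side. Rename these, in lexicographic order, as $L$ new links in both the domain and the codomain. Each link carries two beads, one for each side.

2. Whenever a link is the image or preimage of a port, the owner of that port *receives* the link's bead for its side. Remove all these links, redefining $F$ to skip over them. At most two consecutive links are removed, so $F$ remains a bijection.

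3. Each ungrouped person who has received beads since its last turn takes the first, in a fixed order by port and manner of arrival, and discards the rest. It treats the successive beads it takes cyclically: it collects one, sends the next through port $0$, sends the next through port $1$, and so on through its ports. A bead sent along a current edge is received by the neighbour in time for its next turn. A bead sent through a port with no current edge is discarded.

Let $Z$ be the set of persons who are never grouped and receive only finitely many beads. We show that $Z$ is empty.

Let $v\in Z$. Every link adjacent to a port of $v$ gives $v$ a bead. Hence each port of $v$ is eventually joined permanently to a port of some never-grouped person $u$. We must have $u\in Z$, since otherwise $u$ would send infinitely many beads to $v$. Thus $Z$, with these permanent edges, is a system.

If $Z$ were nonempty, one of the patterns would occur in it. That occurrence involves finitely many ports, so it would be present in the current graph at all late stages. Its group would then be formed, a contradiction.

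Therefore every never-grouped person collects infinitely many beads. Apply Lemma 6 to the sides $A$ and $R\times p$, with $N=2L$. When a group $g$ forms, its $i$th member from $A$ meets $(g,i)$. Regard the $2L$ beads of $g$ as issued by the first of these meetings. The beads of the other meetings are never collected, and beads collected by members of $B$ are ignored.

Every element of $R\times p$ meets and is idle until then, so it can be created when its group forms. Simultaneously, apply Lemma 6 in the same way to $B$ and $R\times q$. ∎

## 6. Implementation and locality

Each construction is a recursion on $\omega$ in which every tie is broken by slot, suit, port or side. No choice principle is used.

Each person meets at most once and belongs to at most one couple associated with a lot. It also enters at most once, since its next marriage after entering has positive grade. Consequently every agent, run, lot, card, bead, link and group can be named by an element of $A\cup B$ together with a bounded integer. It can be stored at that element using boundedly many flags and pointers. The bounds depend only on $n$, on $m$ and $n$ in Theorem 3, and on the element's own degree in Theorem 4.

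Each stage consists of boundedly many simultaneous pointer operations. Competing bids reach a lot through different ports, one for each suit. Thus the algorithms run in the model of [DQ, §7.7]. Only the output is read at time $\omega$, and we have shown that it stabilizes.

By induction on $t$, every pointer at stage $t$ spans a bounded distance in the input graph and is determined by a ball of bounded radius. So the rules are local.

## 7. Optimality

Theorem 2 is trivial for $n=1$, so assume $n\ge2$. A *tree* now means an $n$-regular bipartite ported tree, with sides $A$ and $B$. Every tree is the graph of a bijection $A\times n\to B\times n$.

The next lemma is essentially the case $\langle a,b\mid na=nb\rangle$ of the order-embedding theorem of [AE]. We give a direct proof.

**Lemma 8.** No rule of fixed finite radius produces, on every tree, a map $g:A\to B$ whose fibres all have size at most $n-1$.

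**Proof.** Suppose there is such a rule. Send one unit of flow along the path from each $a$ to $g(a)$. Let $\phi(e)\in\mathbb Z$ be the net flow along the edge $e$ from its $A$-end to its $B$-end. In every tree,
$$\sum_{e\ni a}\phi(e)\ge1\quad(a\in A),\qquad \sum_{e\ni b}\phi(e)\le n-1\quad(b\in B). \tag{$*$}$$

Call an integer-valued edge rule *$(A,r)$-local* if its value on $e$ depends only on the radius-$r$ ball about the $A$-end of $e$ and on the port of $e$ at that end. Define *$(B,r)$-local* symmetrically. The rule $\phi$ is $(A,r)$-local for some $r$.

Suppose $r\ge1$. For an edge $e$ with $B$-end $b$, let $\psi(e)$ be the maximum of $\phi(e)$ over all trees with the same radius-$(r-1)$ ball about $b$. Here $e$ is identified by its port at $b$. The maximum exists because $\phi$ takes finitely many values. The rule $\psi$ is $(B,r-1)$-local. Since $\psi\ge\phi$, it satisfies the first inequality in $(*)$.

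For the second inequality, let $e_0,\dots,e_{n-1}$ be the edges at $b$. For each $i$, choose a tree attaining $\psi(e_i)$, and take from it the branch consisting of $e_i$ and everything beyond. Glue these $n$ branches at $b$. This preserves the radius-$(r-1)$ ball about $b$.

The radius-$r$ ball about the $A$-end of $e_i$ lies in the union of that ball and the $i$th branch. So in the glued tree, $\phi(e_i)=\psi(e_i)$ for every $i$. Applying $(*)$ in that tree gives $\sum_i\psi(e_i)\le n-1$.

Symmetrically, taking minima turns a $(B,r)$-local solution of $(*)$ into an $(A,r-1)$-local solution. By repeating these steps we reach a solution of radius $0$. There are two cases.

* The solution depends only on the port at the $A$-end. Some port $i$ has value at least $1$. There is a tree with a $B$-vertex all of whose edges have port $i$ at their $A$-ends. The sum at that vertex is at least $n$.
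* The solution depends only on the port at the $B$-end. Some port $j$ has value at most $0$. There is a tree with an $A$-vertex all of whose edges have port $j$ at their $B$-ends. The sum at that vertex is at most $0$.

Both cases contradict $(*)$. ∎

**Proof of Theorem 2.** The space of trees rooted in $A$ is compact, as in Section 5. For each $t$, the condition that the root is matched at time $t$ is open. Every root settles, so compactness gives times
$$0=t_0<t_1<\dots<t_{n-1}$$
such that, in every tree, every $a\in A$ is matched at some time in each interval $(t_{j-1},t_j]$.

In particular, the map sending $a$ to its first spouse has a fixed finite radius. By Lemma 8, in some tree some $b$ is the first spouse of at least $n$ different elements of $A$. This $b$ has at least $n$ marriages.

Now suppose that, in every tree, every $a\in A$ has at most $n-1$ marriages. Then each $a$ is matched at one of the times $t_1,\dots,t_{n-1}$. Otherwise it would have a completed marriage within each of the $n-1$ intervals, followed by its final marriage.

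Let $g(a)$ be the spouse of $a$ at the first of these times at which it is matched. This rule has a fixed finite radius. Each $M_{t_j}$ is injective, so the fibres of $g$ have size at most $n-1$. This contradicts Lemma 8. ∎
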